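\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathptmx}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\med}{\mathrm{med}}
\newcommand{\Gin}{G^{\mathrm{in}}}
\newcommand{\Gout}{G^{\mathrm{out}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\title{A Short Proof of the Cubesquare Characterization\\
of Planar Median Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a median graph, any three vertices determine exactly one vertex that lies
metrically between every two of them. Seemann, Moulton, Stadler and Hellmuth
showed that the planar median graphs other than trees are the
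\emph{cubesquare-graphs}, which arise from cubes and square-graphs by gluing
along 4-cycles that bound faces. We give a short proof of this theorem from
the definitions. Its main step is a count: a median graph with $n$ vertices
and $m$ edges has at least $m-n+1$ cycles of length four, while a planar
embedding has only $m-n+2$ faces. This replaces the forbidden subgraph theorem
for square-graphs on which the original proof rests. No result about median
graphs or square-graphs is assumed.
\end{abstract}

\section{Introduction}

A connected graph is a median graph if, for any three of its vertices, exactly
one vertex lies on a shortest path between every two of them. Trees and
hypercubes are the standard examples. The class was studied early on by Avann
\cite{Avann}, Nebesk\'y \cite{Nebesky} and Mulder \cite{Mulder}, and the
surveys \cite{BC,KM} collect its many characterizations.

Among \emph{planar} median graphs, the square-graphs are particularly well
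understood \cite{BCE,SZP}. The whole class was described by Peterin
\cite{Peterin} by means of convex expansions along faces. Seemann, Moulton,
Stadler and Hellmuth \cite{SMSH} then found a description by amalgamation.
Their main theorem says that a graph is planar and median precisely if it is a
tree or can be assembled from cubes and square-graphs, one piece at a time, by
identifying 4-cycles that bound faces \cite[Thms.~4.9 and~4.14]{SMSH}.
(Statement numbers, and our account of the proof, refer to the arXiv version.)

The proof in \cite{SMSH} is the only one we know of, and it relies on two
substantial results. The first is the theorem of Bandelt, Chepoi and Eppstein
\cite{BCE} that the square-graphs are the median graphs containing no cube, no
book and no suspended cogwheel. Combined with a case analysis of the planar
embeddings of these obstructions, it provides a 4-cycle at which a given graph
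can be split. The second is Bandelt's characterization of median graphs by the
convex hulls of their isometric cycles, see \cite{KM}. Together with several
lemmas on convex hulls in plane graphs, it shows that splitting and gluing
preserve the median property.

Here we give a proof that needs neither result. We keep the plan of
\cite{SMSH}, which is to split off an innermost piece and use induction, but
we identify this piece by counting. A median graph with $n$ vertices and $m$
edges has at least $m-n+1$ cycles of length four. If all of them bound faces,
then Euler's formula leaves room for at most one further face, which we take
as the outer face. The graph is then a square-graph unless it has an inner
vertex of degree three, and such a vertex forces it to be a cube. Splitting
and gluing are handled by computing medians directly. We also include a short
induction showing that square-graphs are median, a fact that is quoted in
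\cite{SMSH}. Thus only basic facts about planar embeddings are taken for
granted.

Section~\ref{sec:prelim} fixes the notation and records some immediate
consequences of the definitions. Section~\ref{sec:basic} treats the building
blocks (Theorem~\ref{thm:basic}), and Section~\ref{sec:QS} deduces the
characterization of planar median graphs (Theorem~\ref{thm:main}).

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs}
All graphs are finite and simple, and $d(x,y)$ denotes the distance between
$x$ and $y$. Paths and cycles are written as sequences of vertices. A
\emph{square} is a 4-cycle, a \emph{cube} is a copy of the 3-dimensional
hypercube, and a graph is \emph{cyclic} if it contains a cycle. A graph is
\emph{$K_{2,3}$-free} if no two vertices have three common neighbors.

\paragraph{Planar Graphs, Faces and Boundaries}
A \emph{plane graph} is a graph with a fixed planar embedding. Its unbounded
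face, and the vertices incident with that face, are \emph{outer}. All other
faces and vertices are \emph{inner}. We use the following standard facts, see
\cite[Ch.~2]{MT}. A connected plane graph with $n$ vertices and $m$ edges has
$m-n+2$ faces. By passing to the sphere, any face can be made the outer one
without changing the face boundaries. Every cycle has two \emph{sides}, its
inside and its outside, whose closures on the sphere are discs. The cycle
\emph{bounds a face} if one of its sides is a face, that is, if one of its
sides does not meet the graph.

The edges at a vertex $c$ of degree $k\ge1$ cut a small disc around $c$ into
$k$ \emph{angles}. A face bounded by a cycle through $c$ contains exactly one
of these angles, and this angle lies between the two edges of the cycle at
$c$. Angles that close up to a ring make a full turn around $c$, which gives

\begin{obs}\label{obs:ring}
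Let $a_1,\dots,a_k$, $k\ge2$, be distinct neighbors of a vertex $c$ in a plane
graph, and put $a_{k+1}=a_1$. Suppose that $F_1,\dots,F_k$ are distinct faces
and that each $F_i$ is bounded by a square containing the path $a_ica_{i+1}$.
Then $c$ has degree $k$ and is incident with no further face.
\end{obs}

\paragraph{Median Graphs and Square-Graphs}
A vertex $w$ lies \emph{between} $x$ and $y$ if $d(x,w)+d(w,y)=d(x,y)$. It is
a \emph{median} of $x,y,z$ if it lies between every two of them. A
\emph{median graph} is a connected graph in which every triple $x,y,z$ has
exactly one median, denoted by $\med(x,y,z)$. A triple $x,x,y$ always has the
unique median $x$. The cube is a median graph, the median being the
coordinatewise majority. The next lemma is well known.

\begin{lemma}\label{lem:median}
Every median graph has the following properties.
\begin{enumerate}[noitemsep,label=\textup{(M\arabic*)},leftmargin=*]
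\item It is bipartite.
\item It is $K_{2,3}$-free.
\item If $d(a,b)=2$ and $d(x,a)=d(x,b)$, then $\med(a,b,x)$ is a common
neighbor of $a$ and $b$ at distance $d(x,a)-1$ from $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a vertex $r$. For each edge $uv$ we have $\med(u,v,r)\in\{u,v\}$, so
$d(r,u)$ and $d(r,v)$ differ by one. This gives (M1). Three common neighbors
of two vertices would therefore be at pairwise distance two and have both
vertices as medians, which gives (M2). In (M3), the median $w$ satisfies
$d(a,w)=d(x,a)-d(x,w)=d(b,w)$ and $d(a,w)+d(b,w)=2$.
\end{proof}

Given vertices $x$ and $y$ of a connected graph, call a neighbor $t$ of a
vertex $z$ a \emph{step from $z$} if $t$ is closer than $z$ to both $x$ and
$y$. In this case $z$ is not between $x$ and $y$, and shortest paths from $t$
to $x$ and to $y$ extend to shortest paths from $z$. Conversely, if $w\ne z$
is a median of $z,x,y$, then the second vertex $t$ of a shortest path from $z$
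to $w$ is a step from $z$, and $w$ is a median of $t,x,y$. Hence we have

\begin{obs}\label{obs:step}
If there is a step from $z$, then the medians of $z,x,y$ are exactly the
medians of the triples $t,x,y$, where $t$ ranges over the steps from $z$. If
there is none, then no vertex other than $z$ is a median of $z,x,y$.
\end{obs}

\begin{definition}\label{def:square}
A connected graph is a \emph{square-graph} if it has a planar embedding in
which all inner faces are bounded by squares and no inner vertex has degree
less than four.
\end{definition}

In particular, trees are square-graphs.

\section{Characterization of Cubes and Square-Graphs}\label{sec:basic}

In this section we recognize cubes and square-graphs by the position of their
squares. We begin with a counting form of the known fact that the squares of a
median graph generate all of its cycles, cf.\ \cite{Chepoi}. The quantity
$m-n+1$ also appears in a characterization of median grid graphs by
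Klav\v{z}ar and \v{S}krekovski \cite{KS}.

\begin{lemma}\label{lem:count}
A median graph with $n$ vertices and $m$ edges has at least $m-n+1$ squares.
\end{lemma}
\begin{proof}
Fix a vertex $r$, and choose for each $v\neq r$ a neighbor $p(v)$ that is
closer to $r$. Exactly $m-n+1$ edges are not of the form $vp(v)$. Let $uv$ be
one of them. By (M1) we may assume that $u$ is closer to $r$ than $v$. By
(M3), the vertices
\[
  v,\quad u,\quad \med(u,p(v),r),\quad p(v)
\]
form a square. This square determines the edge $uv$, because $v$ is its unique
vertex farthest from $r$, and $u$ is the neighbor of $v$ on it other than
$p(v)$.
\end{proof}

\begin{lemma}\label{lem:facial}
Let $G$ be a plane median graph in which every square bounds a face. Then $G$
is a cube or a square-graph.
\end{lemma}
\begin{proof}
Let $G$ have $n$ vertices and $m$ edges. Distinct squares bound distinct
faces. By Lemma~\ref{lem:count}, at most one of the $m-n+2$ faces is therefore
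not bounded by a square. If there is such a face, we make it the outer one.
Now all inner faces are bounded by squares.

Suppose that $G$ is not a square-graph. Then some inner vertex $c$ has degree
$k\le3$, and $k\geq2$ because $c$ lies on a square. Let $a_1,\dots,a_k$ be the
neighbors of $c$, with indices taken modulo $k$. The angles at $c$ lie in $k$
distinct inner faces, which are bounded by squares $ca_ib_ia_{i+1}$. If $k=2$,
then $b_1=b_2$ by (M2), so both sides of one square are inner faces. This is
impossible, and thus $k=3$.

By (M2), no $b_i$ is adjacent to all of $a_1,a_2,a_3$. Hence $b_i$ is not
adjacent to $a_{i+2}$. It follows that $b_1,b_2,b_3$ are distinct and that no
$a_j$ is adjacent to all of them. The $b_i$ are at pairwise distance two, so
by (M3) their median $w$ is adjacent to all of them. Consequently,
$c,b_1,b_2,b_3$ are four distinct vertices of one color class,
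$w,a_1,a_2,a_3$ are four distinct vertices of the other, and the edges found
so far form a cube $Q\subseteq G$. All squares of $Q$ bound faces of $G$. By
Observation~\ref{obs:ring}, every vertex of $Q$ has degree three in $G$. Since
$G$ is connected, $G=Q$.
\end{proof}

We now turn to the converse, which is known; see \cite[Sec.~9]{BCE} and
\cite{SZP}. As in \cite{BCE}, Euler's formula will supply a vertex of degree
at most two. We delete this vertex, as in a corner peeling of a median graph
(see e.g.\ \cite{CC}), and use the next lemma to put it back.

\begin{lemma}\label{lem:add}
Let $v$ be a vertex of a graph $G$ such that $H=G-v$ is a median graph.
Suppose that $v$ has degree one, or that $v$ has exactly two neighbors $a,b$
and
\begin{enumerate}[noitemsep,label=\textup{(\Alph*)}]
\item $a$ and $b$ have exactly one common neighbor $c$ in $H$, and
\item $c$ has no neighbor $t\notin\{a,b\}$ such that each of the paths $act$
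and $tcb$ lies on a square of $H$.
\end{enumerate}
Then $G$ is a median graph.
\end{lemma}
\begin{proof}
The graph $G$ is connected and bipartite. Distances in $H$ agree with those in
$G$, since $avb$ can be replaced by $acb$ in any walk. Moreover, $v$ is not a
median of three vertices of $H$, as shortest paths to them would have to leave
$v$ by three different edges. Hence every triple in $H$ has exactly one median
in $G$. It remains to consider a triple $v,x,y$ with $x,y\in V(H)$. We apply
Observation~\ref{obs:step}, with all steps referring to $x$ and $y$.

\smallskip\noindent
\emph{Case 1: There is exactly one step $t$ from $v$.} Then $\med(t,x,y)$ is
the unique median of $v,x,y$. This case always applies if $v$ has degree one.

\smallskip\noindent
\emph{Case 2: Both $a$ and $b$ are steps from $v$.} Then $d(x,a)=d(x,b)$ and
$d(y,a)=d(y,b)$. By (A) and by (M3) in $H$, the vertex $c$ is a step from $a$
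and from $b$. Thus $\med(a,x,y)=\med(c,x,y)=\med(b,x,y)$, and this vertex is
the unique median of $v,x,y$.

\smallskip\noindent
\emph{Case 3: There is no step from $v$.} We only have to show that $v$ lies
between $x$ and $y$. Up to symmetry, $a$ is the only neighbor of $v$ that is
closer to $x$, and $b$ is the only one that is closer to $y$. As $G$ is
bipartite, $d(x,b)=d(x,a)+2$ and $d(y,a)=d(y,b)+2$. Therefore
\[
  d(x,c)=d(x,v)=d(x,a)+1 \qquad\text{and}\qquad d(y,c)=d(y,v)=d(y,b)+1 .
\]
A step $t$ from $c$ would thus satisfy $d(x,t)=d(x,a)$ and $d(y,t)=d(y,b)$,
and in particular $t\notin\{a,b\}$. By (M3), the vertices $\med(a,t,x)$ and
$\med(t,b,y)$ would complete $act$ and $tcb$ to squares of $H$, contrary to
(B). So there is no step from $c$, and $\med(c,x,y)=c$. Hence $c$ lies between
$x$ and $y$, and by the displayed equations so does $v$.
\end{proof}

\begin{lemma}\label{lem:squaregraph}
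Let $G$ be a square-graph, embedded as in Definition~\ref{def:square}. Then
$G$ is a median graph and each of its squares bounds an inner face.
\end{lemma}
\begin{proof}
Let $G$ have $n$ vertices and $m$ edges. We use induction on $n$, the case
$n=1$ being trivial. Let $n\geq 2$, and let $q(v)$ be the number of inner
faces incident with a vertex $v$. There are $m-n+1$ inner faces, each with
four vertices, so
\[
  \sum_{v\in V(G)}\bigl(4-2\deg(v)+q(v)\bigr)=4n-4m+4(m-n+1)=4 .
\]
Choose a vertex $v$ whose term is positive. It is not an inner vertex, since
otherwise $q(v)=\deg(v)\ge4$. Hence $2\deg(v)-4<q(v)\le\deg(v)-1$. It follows
that either $\deg(v)=1$ and $q(v)=0$, or $\deg(v)=2$ and $q(v)=1$.

In both cases $H=G-v$ is connected. Deleting $v$ merges the inner face at $v$,
if there is one, with the outer face, and it leaves the other faces unchanged.
Only the neighbors of $v$ lose an edge, and they are outer vertices of $H$.
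Thus the embedding of $H$ satisfies Definition~\ref{def:square}. By induction,
$H$ is a median graph and each of its squares bounds an inner face of $H$, and
hence of $G$.

If $\deg(v)=1$, then $v$ lies on no square and Lemma~\ref{lem:add} completes
the proof. Otherwise, let $vacb$ be the square bounding the inner face at $v$.
If (A) or (B) failed, then by Observation~\ref{obs:ring} the vertex $c$ would
be an inner vertex of $G$ of degree two or three, respectively. So both
conditions hold, and $G$ is a median graph by Lemma~\ref{lem:add}. By (A), the
only square of $G$ not contained in $H$ is $vacb$, which bounds an inner face.
\end{proof}

In the usual drawing of the cube, all six squares bound faces.
Lemmas~\ref{lem:facial} and~\ref{lem:squaregraph} therefore yield

\begin{theorem}\label{thm:basic}
A graph is a cube or a square-graph if and only if it is a median graph and
has a planar embedding in which every square bounds a face.
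\end{theorem}

\section{Cubesquare-Graphs}\label{sec:QS}

In this section we pass from the building blocks to all planar median graphs.
The following notions are those of \cite[Sec.~4]{SMSH}.

\begin{definition}\label{def:amalgam}
A square of a graph is a \emph{square-boundary} if it bounds a face in at
least one planar embedding. A \emph{square-boundary amalgam}
$G_1\circledast G_2$ arises from disjoint graphs $G_1$ and $G_2$ by
identifying a square-boundary of $G_1$ with a square-boundary of $G_2$, using
any isomorphism between these two squares.
\end{definition}

Squares of bipartite graphs have no chords. So if $G_1$ and $G_2$ are median
graphs, as they will be below, then both are induced subgraphs of
$G_1\circledast G_2$.

\begin{definition}\label{def:QS}
Cubes and cyclic square-graphs are called \emph{basic}. A
\emph{cubesquare-graph}, or \emph{QS-graph}, is a graph of the form
$(\cdots(G_1\circledast G_2)\circledast\cdots)\circledast G_\ell$, where
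$\ell\ge1$ and all $G_i$ are basic.
\end{definition}

The next lemma is a special case of the classical amalgamation of median
graphs along convex subgraphs \cite{Isbell,vdV}, and it contains
\cite[Thm.~3.9]{SMSH}. We prove it by the usual projection onto the common
part.

\begin{lemma}\label{lem:glue}
Let $G=G_1\cup G_2$, where $G_1\cap G_2$ is a square $C$. Then $G$ is a median
graph if and only if both $G_1$ and $G_2$ are.
\end{lemma}
\begin{proof}
Under either hypothesis, $G$ is connected and both $G_i$ satisfy (M1) and
(M2). We claim that every shortest path of $G$ with ends in $G_1$ stays in
$G_1$. Otherwise it has a subpath $P\subseteq G_2$ that joins two vertices of
$C$ and has no edge or further vertex in common with $C$. The length of $P$ is
at most the distance of its ends in $C$. Hence $P$ joins opposite vertices of
$C$ and has length one or two, contrary to (M1) or (M2) in $G_2$. The same
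argument applies with $G_1$ and $G_2$ exchanged. Thus each $G_i$ is connected,
its distances agree with those of $G$, and a triple in $G_i$ has the same
medians in $G_i$ as in $G$. This proves the ``only if'' part.

Now let $G_1$ and $G_2$ be median graphs. By symmetry, it remains to consider
a triple with $x,y\in V(G_1)$ and $z\in V(G_2)$. Write $C=z'acb$, where $z'$
is a vertex of $C$ nearest to $z$, and put $k=d(z,z')$. By (M1) we have
$d(z,a)=d(z,b)=k+1$ and $d(z,c)\in\{k,k+2\}$. If $d(z,c)=k$, then $z'$ and $c$
would be two medians of $a,b,z$ in $G_2$. Hence
\[
  d(z,u)=k+d(z',u)
\]
holds for all $u\in V(C)$. It then holds for all $u\in V(G_1)$, because every
path from $z$ to $u$ meets $C$. Consequently, a vertex of $G_1$ is a median of
$x,y,z$ if and only if it is a median of $x,y,z'$. Since all vertices between
$x$ and $y$ lie in $G_1$, the triple $x,y,z$ has exactly one median.
\end{proof}

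\begin{lemma}\label{lem:closed}
A square-boundary amalgam of two planar median graphs is a planar median
graph.
\end{lemma}
\begin{proof}
The amalgam is a median graph by Lemma~\ref{lem:glue}. Each of the two graphs
can be drawn in a closed disc whose boundary is the chosen square. Gluing the
two discs along their boundaries, according to the chosen isomorphism, embeds
the amalgam in the sphere.
\end{proof}

\begin{lemma}\label{lem:decompose}
A planar median graph that contains a cycle is a QS-graph.
\end{lemma}
\begin{proof}
Let $G$ be such a graph, with a fixed planar embedding. We use induction on
the number of vertices. If every square bounds a face, then $G$ is basic by
Lemma~\ref{lem:facial}.

Otherwise, among the squares that do not bound a face, choose a square $C$
whose inside is minimal under inclusion. Let $\Gin$ consist of $C$ and
everything inside it, and let $\Gout$ consist of $C$ and everything outside
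it. Both are cyclic plane graphs in which $C$ bounds a face, and both are
median graphs by Lemma~\ref{lem:glue}.

If $D\neq C$ is a square of $\Gin$, then the inside of $D$ is properly
contained in that of $C$. By the choice of $C$, one side of $D$ does not meet
$G$, and so it does not meet $\Gin$. Thus every square of $\Gin$ bounds a face
of $\Gin$, and $\Gin$ is basic by Lemma~\ref{lem:facial}. Since $C$ has no
chord and its inside is not a face of $G$, some vertex lies inside $C$. Hence
$\Gout$ has fewer vertices than $G$ and is a QS-graph by induction. Therefore
$G=\Gout\circledast\Gin$ is a QS-graph.
\end{proof}

We can now put the two directions together.

\begin{theorem}[{\cite[Thms.~4.9 and~4.14]{SMSH}}]\label{thm:main}
For every graph $G$ the following statements are equivalent.
\begin{enumerate}[noitemsep,label=\textup{(\arabic*)}]
\item $G$ is a planar median graph.
\item $G$ is a tree or a QS-graph.
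\item $G$ can be built from cubes and square-graphs by repeatedly forming
square-boundary amalgams.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:decompose}, (1) implies (2). Since trees are square-graphs,
(2) implies (3). Cubes and square-graphs are planar median graphs by
Theorem~\ref{thm:basic}, so (3) implies (1) by Lemma~\ref{lem:closed}.
\end{proof}

\section{Summary and Outlook}

We have derived the cubesquare characterization from the definition of a
median and elementary facts about plane graphs. The decomposition rests on a
comparison of the number of squares with the number of faces
(Lemmas~\ref{lem:count} and~\ref{lem:facial}). It works for any prescribed
embedding, and at each stage any innermost square that does not bound a face
cuts off a basic piece. Lemmas~\ref{lem:add} and~\ref{lem:squaregraph} are
needed only for the known fact that square-graphs are median, and a reader who
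accepts this fact can skip them.

The paper \cite{SMSH} also contains a characterization by isometric cycles and
an $O(n\log n)$-time decomposition algorithm. Neither is needed for
Theorem~\ref{thm:main}, and we have not revisited them. Nor do we address the
conjecture made there that the decomposition into irreducible factors is
unique. The pieces found in Lemma~\ref{lem:decompose} depend on the embedding
and need not be irreducible.

\end{document}
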